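# Single periodic phase and mass gap of the charged massive Schwinger model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonized massive Schwinger model in a uniform background charge is treated nonperturbatively. For every nonzero fermion mass, coupling and density $\rho$, and for every vacuum angle, the continuum ground state is proved to be unique, to have smallest period $1/\rho$, and to have a mass gap. An explicit lower bound on the gap is given. The amplitude of the charge density wave is determined at strong coupling and at high density.

## I. INTRODUCTION

A vacuum filled with particles may be a liquid or a solid. In one space dimension a periodic saddle point does not settle the matter, because quantum fluctuations often melt it. The simplest relativistic theory in which to study this question is the massive Schwinger model with fermion density $\rho$ and a uniform neutralizing background.

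Fischler, Kogut and Susskind [1] argued that this system is inhomogeneous. Nagy, Polonyi and Sailer [2] obtained a periodic ground state from the tree level of the bosonized theory and from a two-loop variational calculation with fermions. They left open whether the complete theory has a single, periodic phase at all densities.

Metlitski [3] showed that a translation is equivalent to a change of the vacuum angle $\theta$, so that the background breaks translations explicitly to multiples of $1/\rho$. This allows the charge distribution to be modulated but does not force it: for fermion mass $m=0$ all its correlation functions are translation invariant. Later treatments of $m\neq0$ known to us are perturbative or mean-field [3,4]. The number of phases is not obvious either. At $\rho=0$ and $\theta=\pi$ there are two vacua [5] when $m/e$ exceeds a critical value near $0.33$ [6].

Rigorous results exist for neighbouring problems. The massive sine-Gordon model has been constructed for arbitrary coupling [7–10]. The uniqueness and volume-independent gap estimates for it [8,10,11] require small coupling, which here means $m\ll e$. The one-dimensional non-relativistic electron gas at positive temperature breaks translation invariance at all densities [12]. Its mean density is known to be modulated when the gas is dilute [13].

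We answer the question of Ref. [2], taking the bosonized theory as the definition of the model. Put
$$M=e/\sqrt\pi,\qquad Q=2\pi\rho,\qquad \vartheta(x)=Qx^1+\theta .$$
Let $\gamma$ be Euler's constant, and let $C$ and $c$ denote positive numerical constants that may change from line to line. The following statements hold for all $e,m,\rho>0$ and all $\theta$.

1. **Uniqueness.** The joint continuum and thermodynamic limit exists and depends continuously on the parameters. No other periodic state has the same free energy density.

2. **Gap.** The ground state is non-degenerate and
$$m_{\rm gap}\ge\frac{M}{\sqrt R},\qquad R=1+C\frac{m}{\sqrt{e\rho}}+C\frac{m(m+e)}{e\rho}.\tag{1}$$

3. **Period.** Let $E_t=\mathrm e^{-t(-\Delta+M^2)}E$ be the smeared electric field. As $t\to0$,
$$\big\langle \mathrm e^{2\pi iE_t(x)/e}\big\rangle=\big[1+o(1)\big]\,\mathrm e^{-\gamma/2}\,m\sqrt{2t}\,\ln\frac1{M^2t}\;\mathrm e^{-i\vartheta(x)}.\tag{2}$$
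A translation leaves the state invariant if and only if its spatial component is a multiple of $1/\rho$. The correlation functions of the charge density already detect this.

4. **Density wave.** The mean fermion density satisfies $0\le\bar\rho(x)\le R\rho$ and
$$\bar\rho(x)=\rho-\rho\,\frac{2\mathrm e^{\gamma}mM}{Q^2+M^2}\,(1+\delta)\cos\vartheta(x)+\text{higher harmonics}.\tag{3}$$
For $m\le M$ one has $|\delta|\le Cm/e$ at every density. For any fixed $m$ and $e$ one has $\delta\to0$ as $\rho\to\infty$, and
$$\liminf_{\rho\to0}\ \sup_x|\langle E(x)\rangle|\ge c\min(m,e).\tag{4}$$

The short-distance analysis follows Brydges and Kennedy [7] and Bauerschmidt, Bodineau and Hofstetter [8,9]. The use of the FKG inequality [14] for uniqueness goes back to Ref. [15], and its use for the spectrum to Simon [16]. The new step is to combine these tools with the translation identity of Ref. [3]. This controls long distances without a small parameter.

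Section II defines the model and derives sum rules and uniqueness. Section III treats the gap, Section IV the periodicity, and Section V summarizes. Appendix A contains the ultraviolet estimates and Appendix B the removal of the regulators.

## II. THE BOSONIZED MODEL AT FINITE DENSITY

### A. Action and regularization

With the standard bosonization rules [1,2,5], the Euclidean action is
$$S_E=\frac1{8\pi}\int_x\big[(\partial\phi)^2+M^2\phi^2\big]-2z\int_x:\!\cos(\phi+\vartheta)\!:\,,\qquad z=\frac{\mathrm e^\gamma mM}{4\pi}.\tag{5}$$
Normal ordering refers to the mass $M$, and $\phi$ is $2\sqrt\pi$ times the shifted field of Ref. [2]. The electric field is $E=e\phi/2\pi$ and the fermion density is $j^0=\rho+\partial_1\phi/2\pi$. Negative $m$ or $\rho$ reduce to positive values by $\theta\to\theta+\pi$ or by charge conjugation.

We discretize Euclidean time with spacing $a$ and keep space continuous, so that spatial translations remain exact. Space-time is a torus $\Lambda$ with sides $L_0,L_1\ge1/M$ and integer $\rho L_1$. Thus $\int_x=a\sum_{x^0}\int dx^1$, and the Laplacian $\Delta$ contains the second difference in $x^0$.

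Let $A=-\Delta+M^2$ and $K=4\pi A^{-1}$. The regularized measure $\mu$ is the Gaussian measure of covariance $K$ weighted by $\mathrm e^{W_0}$, where
$$W_0=2z\,\mathrm e^{K(0)/2}\int_x\cos(\phi+\vartheta).$$
For $a>0$ the field is continuous and $W_0$ is bounded.

We write $(f,g)=\int_xfg$, $\Phi=\int_x\phi$ and $F'=\delta F/\delta\phi$. The connected correlation is $\langle F;G\rangle$. A functional is increasing if $F'\ge0$.

### B. Monotonicity and sum rules

The FKG inequality states that increasing functions are positively correlated when the action is a ferromagnetic quadratic form plus single-site terms [14]. It applies here, with any external source, by discretizing $x^1$ and taking the limit. In particular, multiplying such a measure by an increasing weight raises the expectation of every increasing functional.

Let $\langle\cdot\rangle^h$ denote the expectation with the extra weight $\mathrm e^{h\Phi}$. Completing the square shows that this is the distribution of $\phi+s$ at vacuum angle $\theta+s$, where $s=4\pi h/M^2$. The change of angle is a translation by $s/Q$. With $u(x^1)=\langle\phi(x)\rangle$ we obtain
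$$\langle\phi(x)\rangle^h=s+u(x^1+s/Q).\tag{6}$$
The reflection $\phi(x^0,x^1)\to-\phi(x^0,-x^1)$ at $\theta=0$ shows that $u$ is an odd $2\pi$-periodic function of $\vartheta$. Hence $\langle\Phi\rangle^h=4\pi h|\Lambda|/M^2$.

Differentiating (6) gives a local screening sum rule,
$$\int_y\langle\phi(x);\phi(y)\rangle=\frac{4\pi}{M^2}\,\frac{\bar\rho(x)}\rho .\tag{7}$$
The integrand is nonnegative, so $\bar\rho\ge0$ and $u+\vartheta$ is increasing. Since $u$ vanishes at $\vartheta=0$ and $\pi$, it follows that $|u|\le\pi$.

A general source $f$ lies between the constants $\pm\|f\|_\infty$. By (6) the mean field in its presence is at most $\|u\|_\infty+4\pi\|f\|_\infty/M^2$ in magnitude. Integrating over the strength of the source gives
$$\ln\big\langle\mathrm e^{(f,\phi)}\big\rangle\le\|f\|_1\Big(\|u\|_\infty+\frac{2\pi}{M^2}\|f\|_\infty\Big).\tag{8}$$
This bounds all moments uniformly in the regulators.

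### C. Elimination of the short-distance modes

Define
$$k_t=\sqrt{4\pi}\,\mathrm e^{-tA/2},\qquad K_{<t}=\int_0^tk_s^2\,ds,\qquad K_{>t}=K-K_{<t}=A^{-1}k_t^2,\qquad\lambda_t=\mathrm e^{K_{>t}(0)/2}.$$
Let $\mathrm e^{W_t}$ be the convolution of $\mathrm e^{W_0}$ with the Gaussian measure of covariance $K_{<t}$. Put $t_0=c/(m+M)^2$ and assume $a^2\le t_0$.

Appendix A proves the following for $t\le t_0$. There is a convergent expansion
$$W_t(\phi)=\sum_{n\ge1}\frac1{n!}\sum_{\sigma_j=\pm1}\int_{x_1\dots x_n}w_n\,\mathrm e^{i\sum_j\sigma_j(\phi+\vartheta)(x_j)}=2z\lambda_t\int_x\cos(\phi+\vartheta)+V_t(\phi),\tag{9}$$
where $V_t$ collects the terms with $n\ge2$. The kernels $w_n$ are translation invariant and independent of $\vartheta$.

Let $\|w_n\|$ be the $L^1$ norm with one point held fixed. Let $w_{+-}(r)\ge0$ be the kernel of a neutral pair at separation $r$. Then
$$\|w_n\|\le n!\,(Cm)^nt^{(n-2)/2}\quad\text{except for neutral pairs},\qquad\int_r|r|\,w_{+-}(r)\le Cm^2\sqrt t .\tag{10}$$
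Moreover $\lambda_t\le C/(M\sqrt t)$, and for every field configuration
$$\|k_tW_t'\|_\infty\le\frac{Cm}{\sqrt t},\qquad\|k_tV_t'\|_\infty\le Cm^2,\qquad\|k_tW_t''v\|_\infty\le\frac{Cm}{\sqrt t}\|v\|_\infty .\tag{11}$$

Take the Gaussian process $\phi_t$ with covariance $K_{>t}$ and independent increments in $t$, and weight it by $\mathrm e^{W_0(\phi_0)}$. Then $\phi_0$ has distribution $\mu$, and $\phi_t$ has the Gaussian distribution of covariance $K_{>t}$ weighted by $\mathrm e^{W_t}$. Girsanov's theorem gives the flow used in Refs. [8,9],
$$\phi_s=\phi_t+\int_s^tk_\tau^2W_\tau'(\phi_\tau)\,d\tau+\zeta_{s,t},\qquad s<t.\tag{12}$$
Here $\zeta_{s,t}$ is Gaussian with covariance $K_{>s}-K_{>t}$ and is independent of $\phi_t$.

By (11) the drift term in (12) is at most $Cm\sqrt t$ in magnitude. By Gronwall's inequality the derivative $J=\delta\phi_0/\delta\phi_t$ at fixed noise satisfies
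$$\|Jv\|_\infty\le\mathrm e^{Cm\sqrt t}\|v\|_\infty .\tag{13}$$

The weight does not alter the conditional distribution of $\phi_t$ given $\phi_0$. Therefore
$$\phi_t=\mathrm e^{-tA}\phi_0+\text{an independent Gaussian field of covariance }K_{>t}-K_{>2t}.\tag{14}$$
We also use Gaussian integration by parts. For a functional $H$ of $\phi_t$,
$$\langle\phi_tH\rangle=K_{>t}\langle H'+HW_t'\rangle .\tag{15}$$

Apply (15) to $H=\phi_t(x)-\phi_t(y)$. The Gaussian variance of $H$ is at most $C|x-y|^2/t$, and $\|\nabla A^{-1}f\|_\infty\le C\|f\|_\infty/M$. With (11) this gives
$$\big\langle[\phi_t(x)-\phi_t(y)]^2\big\rangle^{1/2}\le C\Big(1+\frac mM\Big)\frac{|x-y|}{\sqrt t}.\tag{16}$$
All estimates of this subsection are uniform in $Q$ and hold also at $Q=0$.

### D. Uniqueness

Let $S$ be any functional with $|S'|\le b$, so that $b\Phi\pm S$ are increasing. For $\tau\ge0$, the measure weighted by $\mathrm e^{\tau S}$ lies, in the FKG order, between those with the sources $\pm h$, where $h=\tau b$. Its expectation of $S$ is therefore at most
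$$\langle S+b\Phi\rangle^h-b\langle\Phi\rangle^{-h}=\langle S-b\Phi\rangle^h+3b\langle\Phi\rangle^h\le\langle S\rangle+\frac{12\pi\tau b^2|\Lambda|}{M^2}.$$
Integration over $\tau$ gives
$$\ln\big\langle\mathrm e^{S-\langle S\rangle}\big\rangle\le\frac{6\pi b^2|\Lambda|}{M^2}.\tag{17}$$

Now let $\tilde\mu$ be any other distribution, and let $\mathcal H$ be its entropy relative to $\mu$. This is its excess Euclidean free energy. The entropy inequality $\langle\tau S\rangle_{\tilde\mu}\le\mathcal H+\ln\langle\mathrm e^{\tau S}\rangle$, optimized over $\tau$, yields
$$\frac{|\langle S\rangle_{\tilde\mu}-\langle S\rangle|}{|\Lambda|}\le\frac bM\sqrt{\frac{24\pi\mathcal H}{|\Lambda|}} .\tag{18}$$

Take for $S$ the sum of a local observable over any lattice of translations. If $\mathcal H/|\Lambda|\to0$, its average is the same in both states. Thus no second phase can coexist with $\mu$, even one with a longer period.

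Appendix B uses (17) to prove that $\mu$ converges as $a\to0$ and $L_0,L_1\to\infty$, and that the limit is continuous in the parameters. This establishes statement 1.

## III. MASS GAP

### A. Sliding inequality

We show that every increasing $F$ with bounded derivative satisfies
$$\langle F;\Phi\rangle\le\frac{4\pi}{M^2}\,R\,\langle(F',1)\rangle .\tag{19}$$
In words, a constant source raises $F$ no more than a rigid shift of the field by a bounded multiple of that source.

Fix $t\le t_0$, and let $G(\eta)$ be the conditional expectation of $F(\phi_0)$ given $\phi_t=\eta$. The source $h$ shifts the centre of the Gaussian measure of $\eta$ by $s=4\pi h/M^2$. Differentiating in $h$ gives
$$\langle F;\Phi\rangle=\frac{4\pi}{M^2}\Big[\langle(G',1)\rangle+\langle G;(W_t',1)\rangle\Big].$$

Translation invariance of the kernels in (9) implies
$$(W_t',\partial_1\eta+Q)=0 .$$
We use this to replace $(W_t',1)$ by $-(W_t',\partial_1\eta)/Q$, and then integrate by parts with (15). The operator $\partial_1K_{>t}$ is antisymmetric. Hence the terms $\mathrm{Tr}(\partial_1K_{>t}W_t'')$ and $(W_t',\partial_1K_{>t}W_t')$ vanish, and there remains
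$$\langle G\,(W_t',1)\rangle=\langle(G',v)\rangle,\qquad v=Q^{-1}\partial_1K_{>t}W_t'.$$
The choice $G=1$ shows that $\langle(W_t',1)\rangle=0$. We arrive at the identity
$$\langle F;\Phi\rangle=\frac{4\pi}{M^2}\langle(G',1+v)\rangle=\frac{4\pi}{M^2}\big\langle\big(F'(\phi_0),J(1+v)\big)\big\rangle .\tag{20}$$

The unbounded field $\partial_1\eta$ has disappeared. By (11), $\|v\|_\infty\le Cm/(QM\sqrt t)$ for every configuration. Since $F'\ge0$, Eq. (13) gives (19) with $R$ replaced by
$$\mathrm e^{Cm\sqrt t}\Big(1+\frac{Cm}{QM\sqrt t}\Big).$$
For $t=\min(t_0,1/QM)$ this is bounded by the $R$ of Eq. (1).

The choice $F=\phi(x)$, together with (7), gives $\bar\rho\le R\rho$. The functions $u$ are therefore uniformly Lipschitz, and they converge uniformly when the regulators are removed.

### B. Transfer matrix

Let $\chi_j(x^1)=\phi(ja,x^1)$. The measure $\mu$ is a product of identical finite measures, one for each time slice, and of the couplings
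$$\exp\Big[-\frac1{8\pi a}\int dx^1(\chi_{j+1}-\chi_j)^2\Big].$$
This kernel is bounded, strictly positive and positive definite. The transfer operator is therefore compact and nonnegative, and its largest eigenvalue is simple.

Let $L_0\to\infty$ at fixed $a$ and $L_1$. The slices then form a reversible Markov chain with transition operator $0\le T\le1$. Correlations converge exponentially in this limit, so (19) remains valid.

The slice $\chi_0$ acts on $\chi_1$ as a linear source. Hence
$$\frac{\delta(TF)}{\delta\chi_0(x^1)}=\frac1{4\pi a}\big\langle F(\chi_1);\chi_1(x^1)\,\big|\,\chi_0\big\rangle .\tag{21}$$
For increasing $F$ this is nonnegative by FKG. At fixed $a$ the derivative $W_0'$ is bounded, so the conditional distribution lies between two bounded shifts of a Gaussian one and has bounded variances. Thus $T$ preserves the class of increasing functionals with bounded derivative.

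Let $X=\int dx^1\chi$, which has mean zero. Let $\nu$ be the spectral measure of $T$ in the vector $X$. We apply (19) to $F=(T^{n+1}X)(\chi_0)$. Its left-hand side is
$$a\sum_{j\in\mathbb Z}\int\tau^{n+1+|j|}\,d\nu(\tau)=a\int\tau^{n+1}\,\frac{1+\tau}{1-\tau}\,d\nu(\tau).$$
On the right-hand side, (21) gives
$$\langle(F',1)\rangle=\frac{\langle X\,T^nX\rangle-\langle TX\;T^{n+1}X\rangle}{4\pi a}=\frac1{4\pi a}\int\tau^n(1-\tau^2)\,d\nu(\tau).$$
Consequently, for every $n$,
$$\int\tau^n\,\frac{1+\tau}{1-\tau}\,\big[a^2M^2\tau-R(1-\tau)^2\big]\,d\nu(\tau)\le0 .\tag{22}$$

The square bracket increases on $[0,1]$. It vanishes at $\tau_*=\mathrm e^{-am_*}$, where
$$\frac2a\sinh\frac{am_*}2=\frac M{\sqrt R}.$$
Any weight of $\nu$ above $\tau_*$ would make the integral (22) positive for large $n$. Hence $\nu$ is supported in $[0,\tau_*]$.

The passage to all other states is Simon's argument [16]. If a functional of one slice satisfies $|F'|\le b$, then $bX\pm F$ are increasing. FKG then gives
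$$|\langle F(\chi_0);F(\chi_n)\rangle|\le b^2\langle X(\chi_0)X(\chi_n)\rangle\le b^2\langle X^2\rangle\,\tau_*^n .$$
Such functionals are dense. The whole spectrum of $T$, apart from the ground state, therefore lies in $[0,\tau_*]$.

For bounded observables on opposite sides of a time interval of length $d$, it follows that
$$|\langle F;G\rangle|\le\|F\|_\infty\|G\|_\infty\,\mathrm e^{-m_*d}.$$
This bound, time-translation invariance and reflection positivity in time all survive the limit. The Osterwalder–Schrader Hamiltonian of the limit thus has a non-degenerate ground state and obeys (1).

For $m=0$ the bound (1) is an equality. For $\rho\to\infty$ it approaches $M$ at any fermion mass. At small density it is proportional to $\sqrt\rho$, like a plasma frequency.

## IV. PERIODICITY OF THE GROUND STATE

### A. Order parameter

Define $O_t(x)=\lambda_t\langle\mathrm e^{i\phi_t(x)}\rangle$. By (14),
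$$O_t(x)=\lambda_{2t}\big\langle\mathrm e^{2\pi iE_t(x)/e}\big\rangle .\tag{23}$$
In the flow (12), the effect of the noise on $O_t$ cancels against the variation of $\lambda_t$. Therefore
$$-\partial_tO_t=i\lambda_t\big\langle\mathrm e^{i\phi_t(x)}(k_t^2W_t')(x)\big\rangle .$$
Inserting (9) and using (11), we find
$$-\partial_tO_t=z\lambda_t^2\int_yk_t^2(x-y)\Big[\big\langle\mathrm e^{i\phi_t(x)-i\phi_t(y)}\big\rangle\mathrm e^{-i\vartheta(y)}-\big\langle\mathrm e^{i\phi_t(x)+i\phi_t(y)}\big\rangle\mathrm e^{i\vartheta(y)}\Big]+O(m^2\lambda_t).\tag{24}$$
Here $k_t^2(x-y)$ is the kernel of the operator $k_t^2$. The estimates below are uniform in the regulators, so these may be removed in the integrated form of (24). The last term is integrable at $t=0$.

Let $t\to0$ with $\omega=|x-y|^2/4t$ fixed, and put $t'=\sqrt{tt_0}$. By (12),
$$\phi_t=\phi_{t'}+\zeta_{t,t'}+O(m\sqrt{t'}).$$
By (16), the difference $\phi_{t'}(x)-\phi_{t'}(y)$ tends to zero in mean square. The first expectation in (24) therefore tends to the Gaussian value $\mathrm e^{-I(\omega)}$, where
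$$I(\omega)=\lim_{t\to0}\int_t^{t'}\frac{ds}s\,\mathrm e^{-M^2s}\big(1-\mathrm e^{-\omega t/s}\big)=\int_0^\omega\frac{1-\mathrm e^{-y}}y\,dy .$$
The second expectation tends to zero. Indeed, $\zeta_{t,t'}(x)+\zeta_{t,t'}(y)$ is independent of $\phi_{t'}$ and its variance diverges.

In the continuum, $k_t^2(x-y)=t^{-1}\mathrm e^{-M^2t-\omega}$ and $t\lambda_t^2\to\mathrm e^{-\gamma}/M^2$. Also
$$\int_0^\infty\mathrm e^{-\omega-I(\omega)}\,d\omega=\Big[\omega\,\mathrm e^{-I(\omega)}\Big]_0^\infty=\mathrm e^{-\gamma}.$$
Dominated convergence in $\omega$ now gives
$$O_t(x)=\big[1+o(1)\big]\,\frac{4\pi z\,\mathrm e^{-2\gamma}}{M^2}\,\ln\frac1{M^2t}\;\mathrm e^{-i\vartheta(x)} .$$
Together with (23) this is Eq. (2). The state is invariant under multiples of $1/\rho$ by construction, and (2) excludes every other spatial translation.

The charge density alone also breaks the symmetry. Let $f_L$ be the average of a test function $f$ over spatial translations through a length $L$. Then $f-f_L$ is an $x^1$-derivative, so $(f-f_L,\phi)$ is a functional of $j^0$.

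The mean of $(f_L,\phi)$ tends to zero as $L\to\infty$. By (7) its variance is at most $4\pi R\|f_L\|_2^2/M^2$, which also tends to zero. Hence the distribution of $j^0$ determines that of $\phi$. By (8) it is itself determined by its moments. This completes statement 3.

### B. Density wave at strong coupling and at high density

Set $t=t_0$. Equations (14) and (15) give $u=K\langle W_t'\rangle$. Write
$$\langle W_t'(x)\rangle=-2z\big[\sin\vartheta(x)+\varepsilon(x)\big],\qquad|\varepsilon|\le|O_t-1|+\frac{\langle|V_t'|\rangle}{2z}.\tag{25}$$
The first Fourier coefficient of $\bar\rho=\rho+\partial_1u/2\pi$ is then the one in (3), with $|\delta|\le2\|\varepsilon\|_\infty$.

By (15),
$$\frac d{ds}\Big[\lambda_t^{s^2}\big\langle\mathrm e^{is\phi_t(x)}\big\rangle\Big]=i\lambda_t^{s^2}\big\langle\mathrm e^{is\phi_t(x)}(K_{>t}W_t')(x)\big\rangle .$$
Integration from $s=0$ to $1$ gives
$$|O_t(x)-1|\le\lambda_t\big\langle|(K_{>t}W_t')(x)|\big\rangle .\tag{26}$$

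The kernel $w_{+-}$ is even, so the neutral pairs contribute
$$-2\,\mathrm{Im}\int_rw_{+-}(r)\,\mathrm e^{iQr^1}\Big[\mathrm e^{i\phi_t(x)-i\phi_t(x-r)}-1\Big]\tag{27}$$
to $V_t'(x)$. Equations (10) and (16) now give $\langle|V_t'|\rangle\le Cm^2(1+m/M)$.

*Strong coupling.* For $m\le M$ we have $\lambda_{t_0}\le C$. By (11), the right-hand side of (26) is at most $Cm/M$. Thus
$$\|\varepsilon\|_\infty\le Cm/M\tag{28}$$
for every $Q\ge0$. The mean density is therefore modulated at every nonzero density when $m\le ce$.

*High density.* Fix $m$ and $e$. Consider an integral $Y=\int g\,\exp[i\sum_j\sigma_j(\phi_t+\vartheta)(x_j)]$, where the kernel $g$ is integrable and $x_n$ is among the integration variables. Shifting $x_n^1$ by $\pi/Q$ reverses the sign of $\mathrm e^{i\sigma_n\vartheta(x_n)}$. Averaging the two expressions for $Y$ and using (16), we get
$$\langle|Y|\rangle\le\tfrac12\big\|g(\dots,x_n^1+\pi/Q)-g\big\|_1+C\Big(1+\frac mM\Big)\frac{\|g\|_1}{Q\sqrt t}.\tag{29}$$
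The kernels converge in $L^1$ when the regulators are removed, and they do not depend on $Q$. The right-hand side thus tends to zero as $Q\to\infty$.

This applies to each term of $V_t'$ other than the neutral pairs, and the tail of the series is uniformly small by (10). It also applies to (27) outside a small disc around $r=0$. The disc contributes an arbitrarily small amount by (16), since $|r|w_{+-}$ is integrable. Hence $\langle|V_t'|\rangle\to0$.

Finally, (29) with $g=K_{>t}(x-\cdot)$ controls the $n=1$ term in (26). Therefore $\delta\to0$.

The tree-level amplitude of Ref. [2] corresponds to $\delta=0$, and it is thus asymptotically exact at high density for every $m/e$. The density wave has amplitude $\mathrm e^\gamma me/(2\pi^{5/2}\rho)$ in this limit. The exponentially small estimate from the fermionic calculation of Ref. [2] is excluded for $m>0$.

### C. Low density

Let $P(\alpha)$ be the limit of $|\Lambda|^{-1}\ln Z$ in the homogeneous model with $Q=0$ and $\theta=\alpha$, after the subtraction described in Appendix B. It is Lipschitz in $\alpha$ by (11).

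At finite regulators the derivative in $\alpha$ is $\langle W_t'\rangle$. Equations (25) and (28) therefore give $P(0)-P(\pi)\ge2z$ for $m\le cM$.

This difference increases with $z$, by Ginibre's duplication argument [17,18]. Take independent fields $\phi=\eta_1-\eta_2$ at angle $0$ and $\tilde\phi=\eta_1+\eta_2$ at angle $\pi$. Under the Gaussian measure, $\eta_1$ and $\eta_2$ are independent and identically distributed. The joint weight is $\exp(4z\lambda_0\int\sin\eta_1\sin\eta_2)$.

The $z$-derivative of the difference is a positive multiple of
$$\langle\cos\phi+\cos\tilde\phi\rangle=2\langle\cos\eta_1\cos\eta_2\rangle .$$
Expanding the weight turns this into a sum of squares. Thus, for all $m$,
$$P(0)-P(\pi)\ge cM\min(m,M).\tag{30}$$

Return to $Q>0$. Choose the source $f=h\,\mathrm{sg}(\vartheta)$, where the periodic function $\mathrm{sg}$ equals $-1$ on $(0,\pi)$ and $+1$ on $(\pi,2\pi)$. Let $Z[\vartheta]$ be the partition function for the phase profile $\vartheta$. Completing the square gives
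$$\ln\big\langle\mathrm e^{(f,\phi)}\big\rangle=\tfrac12(f,Kf)+\ln\frac{Z[\vartheta+Kf]}{Z[\vartheta]} .$$

Remove the regulators and then let $Q\to0$. Away from the jumps of $f$, $Kf$ tends to $s\,\mathrm{sg}(\vartheta)$ with $s=4\pi h/M^2$. The first term per unit volume tends to $2\pi h^2/M^2$, which cancels the quadratic term in (8). The second term tends to the corresponding average of $P$ (Appendix B). Therefore
$$h\liminf_{Q\to0}\|u\|_\infty\ge\int_0^{2\pi}\frac{d\alpha}{2\pi}\Big[P\big(\alpha+s\,\mathrm{sg}(\alpha)\big)-P(\alpha)\Big]=\int_{-s}^s\frac{d\alpha}{2\pi}\big[P(\alpha)-P(\pi+\alpha)\big].$$

Letting $h\to0$ gives $\liminf\|u\|_\infty\ge4[P(0)-P(\pi)]/M^2$. With (30) this proves (4). Since $u$ has zero average, the mean density is non-constant for all sufficiently small $\rho>0$.

## V. SUMMARY

With all quantum fluctuations included, the bosonized massive Schwinger model has one phase at nonzero density. Its smallest period is $1/\rho$, it contains one unit of charge per period, and it is gapped. The zero-density transition at $\theta=\pi$ is removed by any uniform background charge. Both uniqueness and the gap follow from the fact that a constant source merely slides the crystal.

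The mean charge density is modulated at all densities if $m\le ce$, and at low and high densities for any mass. For heavier fermions there remains a bounded interval of intermediate densities where we have not proved that this particular one-point function is non-constant. In that interval the periodicity is established by the order parameter (2) and by the full set of density correlations. The numerical constants have not been optimized.

## APPENDIX A: THE EFFECTIVE INTERACTION

We specialize the method of Refs. [7–9] to the present regulator.

The kernel $p_s$ of $\mathrm e^{s\Delta}$ is a product of two normalized one-dimensional heat kernels, each symmetric and decreasing away from the origin. With $d^2=|r|^2+a^2$, the standard bounds on these factors give
$$p_s(r)\le\frac C{d\sqrt s}\quad(s\le M^{-2}),\qquad\|p_s(\cdot+r)-p_s\|_1\le\frac{C|r|}{\sqrt s},$$
$$4\pi p_s(r)\le\frac1s+C\Big(\frac{a^2}{s^2}+\frac M{\sqrt s}+M^2\Big)\quad(s\ge a^2).$$
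Integration over $s$ yields, for $t\le t_0$,
$$\lambda_t\le\frac C{M\sqrt t},\qquad0\le K_{<t}(r)\le C+\max\big(0,\ln(t/d^2)\big).$$

The effective interaction obeys Polchinski's equation,
$$\partial_tW_t=\tfrac12\mathrm{Tr}(k_t^2W_t'')+\tfrac12\|k_tW_t'\|_2^2 .$$
For a set $I$ of charges define $\kappa_I(y)=\sum_{j\in I}\sigma_jk_t(y-x_j)$, and write $\kappa$ when $I$ contains all of them. Inserting (9) gives
$$\partial_tw_n=-\tfrac12\|\kappa\|_2^2\,w_n-\tfrac12\sum_I(\kappa_I,\kappa_{I^c})\,w_Iw_{I^c}.\tag{A1}$$
The sum runs over nonempty proper subsets, and $w_n=0$ at $t=0$ for $n\ge2$. The first two kernels are
$$w_1=z\lambda_t,\qquad w_2=w_1^2\big(\mathrm e^{-\sigma_1\sigma_2K_{<t}(r)}-1\big).$$

For equal charges, $|w_2|\le w_1^2K_{<t}$, whose integral is at most $Cm^2$. For opposite charges,
$$w_{+-}(r)\le Cm^2\Big[\frac{K_{<t}(r)}t+\frac{\mathbf 1(d^2\le t)}{d^2}\Big].\tag{A2}$$
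This proves the bounds (10) for $n\le2$.

Define
$$N_n(t)=\sum_\sigma\int_{x_1\dots x_n}|w_n|\,|\kappa(y)|,$$
which does not depend on $y$. Then $N_n\le\sqrt{4\pi}\,n\|w_n\|$ and $N_1\le Cm/\sqrt t$. For a neutral pair $\|\kappa\|_1\le C|r|/\sqrt t$, so $N_2\le Cm^2$.

For $n\ge3$, the first term of (A1) only supplies a damping factor bounded by one. Hence
$$\|w_n(t)\|\le\frac12\sum_{l=1}^{n-1}\binom nl\int_0^tN_l(s)N_{n-l}(s)\,ds .$$
By induction, $N_n\le n!\,b_nm^nt^{(n-2)/2}$, where
$$b_n=3\sqrt{4\pi}\sum_{l=1}^{n-1}b_lb_{n-l},\qquad n\ge3 .$$
This Catalan recursion gives $b_n\le C^n$, and (10) follows.

We choose the constant in $t_0$ so that $Cm\sqrt{t_0}\le1/2$. Then $\|k_tW_t'\|_\infty\le\sum_nN_n/n!$ and $\|k_tW_t''v\|_\infty\le\|v\|_\infty\sum_nnN_n/n!$, which proves (11).

At fixed regulators, $\mathrm e^{W_t}$ is entire in $z$ and (9) is the Taylor series of its logarithm. The convergent series therefore equals $W_t$.

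Finally, hold one point fixed and extend the kernels to the plane. They are taken constant on time cells and zero outside a fundamental domain of $\Lambda$. As $a\to0$ and $L_0,L_1\to\infty$, the heat kernels converge pointwise and in $L^1$. By the explicit formulas and (A2), $|r|w_{+-}$, the equal-charge $w_2$, and the products $w_n\kappa$ for $n\le2$ converge in $L^1$. The integrated form of (A1) then gives $L^1$ convergence of $w_n$ and $w_n\kappa$ for every $n\ge3$. This follows by induction, with the bounds on $N_l$ dominating the $s$-integral.

## APPENDIX B: CONTINUUM AND THERMODYNAMIC LIMIT

Fix $t\le t_0$ and write $\eta=\phi_t$. Subtract from $W_t$ the constant $|\Lambda|\int_rw_{+-}$, which is its only divergent part. The neutral pairs then contain a cosine minus one. We obtain
$$|W_t|\le B\Big(|\Lambda|+\int_x|\nabla\eta|\Big).$$
In this appendix $B$ denotes constants independent of the regulators.

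Let $F$ be $\cos(f,\eta)$ or $\sin(f,\eta)$, with $f$ smooth and of compact support. Let $S$ be the sum of its translates over time and over spatial periods, normalized by $\langle S\rangle=|\Lambda|\langle F\rangle$. Its derivative is uniformly bounded.

By (14) and Gaussian concentration, (17) also holds for functionals of $\eta$, with $8\pi$ in place of $6\pi$. Hence
$$0\le|\Lambda|^{-1}\ln\langle\mathrm e^{sS}\rangle-s\langle F\rangle\le Bs^2 .\tag{B1}$$
To prove that $\langle F\rangle$ converges, it therefore suffices to prove that
$$\Pi(W_t+sS)=|\Lambda|^{-1}\ln\mathbb E\,\mathrm e^{W_t+sS}$$
converges for each $s$. Here $\mathbb E$ is the Gaussian expectation with covariance $K_{>t}$.

We use two elementary estimates. First, let $\zeta$ be a Gaussian field whose pointwise variance and covariance operator are both bounded by $\epsilon^2$. Gaussian concentration gives
$$\ln\mathbb E\,\mathrm e^{q\int|\zeta|}\le|\Lambda|\big(q\epsilon+q^2\epsilon^2/2\big).$$
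Second, suppose $|U-\tilde U|\le Y$, and suppose that $\Pi(\tau U)$ and $\Pi(\tau\tilde U)$ are uniformly bounded for $0\le\tau\le3$. Hölder's inequality and convexity give, for $q\ge2$,
$$|\Pi(U)-\Pi(\tilde U)|\le\frac{B+\Pi(qY)}q.\tag{B2}$$

The convergence now follows in three steps.

1. Truncate the series (9) and replace its kernels by fixed continuous kernels of compact support. By Appendix A this can be done with error at most $\epsilon(|\Lambda|+\int|\nabla\eta|)$, for all sufficiently small $a$ and large $\Lambda$. With $q=1/\epsilon$ in (B2), $\Pi$ changes by $O(\epsilon)$. The resulting interaction has finite range, bounded density and bounded derivative.

2. Write $\eta$ as $K_{>t}^{1/2}$ applied to white noise. The kernel of this operator is a positive mixture of heat kernels. It is bounded and has uniformly small tails in $L^1$ and $L^2$. Cutting it off at a large distance changes $\Pi$ by an arbitrarily small amount, again by (B2).

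3. What remains is a bounded finite-range interaction of white noise. Divide $\Lambda$ into squares whose side $L_*$ is a multiple of $1/\rho$, and delete the interaction near their boundaries. This changes $\Pi$ by $O(1/L_*)$ and factorizes the expectation. Each factor converges as $a\to0$, since the Gaussian field on a fixed square converges and the interaction is bounded and continuous.

Thus the characteristic functional of $\eta$ converges. By (14), that of $\phi$ converges on the test functions $\mathrm e^{-tA}f$. These are dense in Schwartz space. The bound (8) extends the convergence to all test functions and all moments, and Minlos' theorem gives the limiting measure.

The same proof allows $m,e,\rho,\theta$ to vary along a convergent sequence with limiting $e,\rho>0$. The limiting measure is therefore continuous in these parameters.

The three steps are uniform over phase profiles with a common bound on the gradient, and they also define $P(\alpha)$. For the profiles $\vartheta$ and $\vartheta+Kf$ of Sec. IV C, let $Q\to0$ with $L_*$ fixed. The phase becomes constant in all but a vanishing fraction of the squares. Letting $L_*\to\infty$ afterwards shows that $|\Lambda|^{-1}\ln Z$ tends to the spatial average of $P$ at the local phase, as used there.
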